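# The fermionic basis of Virasoro modules and the space of sine-Gordon local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Negro–Smirnov conjecture at all levels: modulo the local integrals of motion, a generic Virasoro Verma module has a fermionic basis that solves the reflection relations. We also prove that, for generic central charge, the degenerate irreducible Virasoro modules of type $(1,n+1)$ are isomorphic, over the ring of local integrals of motion, to the spaces of sine-Gordon form factors studied by Nakayashiki. Both results come from one formula: the two-sided infinite product of Liouville reflection operators is the reflection operator of the deformed Virasoro algebra.

## 1. Problems and results

### 1.1 Setting

Let $b\in\mathbb C^\times$, $Q=b+b^{-1}$ and $c=1+6Q^2$. Let $F=\mathbb C[a_{-1},a_{-2},\dots]$ be the Fock space of $[a_k,a_l]=2k\delta_{k+l,0}$, graded by the level $N$. The operators
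$$L_k(u)=\frac14\sum_{j\ne0,k}a_ja_{k-j}+\frac i2(u+kQ)a_k\quad(k\ne0),\qquad L_0(u)=N+\frac{Q^2-u^2}4$$
make $F$ a Virasoro module $F_u$. It is the space of chiral descendants of $e^{a\varphi}$, where $u=Q-2a$.

There are two reflections. The first is the automorphism $\sigma:a_k\mapsto-a_k$; we write $A^\sigma=\sigma A\sigma$. The second is the *Liouville reflection operator* $S(u):F_u\to F_{-u}$, the Virasoro intertwiner with $S(u)1=1$. Put $R(u)=\sigma S(u)$.

The quantum KdV integrals of motion $\mathbf i_1,\mathbf i_3,\dots$ act on every highest weight module, and $\mathbf i_j$ raises the level by $j$. Put
$$\mathcal D=\mathbb C[\mathbf i_1,\mathbf i_3,\dots],\qquad \bar F_u=F_u\Big/\sum_j\mathbf i_jF_u .$$
The reflections induce maps $S(u):\bar F_u\to\bar F_{-u}$ and $\sigma:\bar F_u\to\bar F_{2Q-u}$.

### 1.2 What was known

**Reflection relations.** Fateev, Fradkin, Lukyanov and the Zamolodchikovs [FFLZZ] proposed computing sinh-Gordon expectation values of descendants as functionals on $\bar F_u$ invariant under both reflections. They solved this problem at level 2.

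From a scaling limit of the XXZ chain, Boos, Jimbo, Miwa and Smirnov [BJMS] predicted a fermionic basis of $\bar F_u$ and computed it to level 6. Boos [B] reached level 8. Negro and Smirnov [NS, (3.1), (3.4)] turned the prediction into an algebraic conjecture, which solves the reflection relations. The conjecture amounts to an overdetermined linear system, and they verified it through level 10. See also [BS] and, for the free fermion point, [AB].

**Form factors and conformal field theory.** Babelon, Bernard and Smirnov [BBS] described sine-Gordon local fields by fermions and integrals of motion, and recovered degenerate Virasoro characters. By [FJKMMT], the chiral spaces of form factors are
$$A_n=\mathsf V_n\big/\big(x_0^-\mathsf V_{n+2}+(x_0^-)^{(2)}\mathsf V_{n+4}\big),\qquad n\ge0,$$
where $\mathsf V_n$ is the weight $n$ subspace of a level one module of $U_{\sqrt{-1}}(\widehat{sl}_2)$.

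Nakayashiki [N1] determined $A_n$ as a module over the ring $\mathbb C[b_{-1},b_{-3},\dots]$ of integrals of motion, and proposed this structure as a framework for comparison with conformal field theory. The evidence for an isomorphism has been the equality of characters and low-level checks of null vectors [BS]. The classical KdV analogue in [N2] is conditional on a conjecture.

I know of no earlier solution of either problem at all levels.

### 1.3 Results

For a partition $\lambda$, let $\lambda'$ be its transpose. Let $I^+$ and $I^-$ be the sets of numbers $2\,\mathrm{arm}+1$ and $2\,\mathrm{leg}+1$ of its diagonal boxes, and put
$$\Pi_\lambda(u)=\prod_{j\in I^+}(Q-u+jb^{-1})\prod_{j\in I^-}(Q-u+jb).$$

**Theorem 1 (the Negro–Smirnov conjecture).** *Let $b$ be transcendental. Over $\mathbb C(u)$, the space $\bar F_u$ has a unique basis $P_\lambda(u)$, indexed by all partitions, with the following properties.*

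1. *If $|\lambda|=n$, then $P_\lambda(u)$ is the class of $(L_{-2}^n+\cdots)1$. The dots denote other PBW monomials of level $2n$, with coefficients polynomial in $u$.*
2. $S(u)P_\lambda(u)=P_{\lambda'}(-u)$.
3. $\sigma P_\lambda(u)/\Pi_\lambda(u)=P_{\lambda'}(2Q-u)/\Pi_{\lambda'}(2Q-u)$.

*The monomials in the $a_{-2k}$ also form a basis. In it, $u^{-n}P_\lambda(u)$ tends, as $u\to\infty$, to a nonzero multiple of the Schur function $\mathsf s_\lambda$ with power sums*
$$\mathsf p_k=\frac{k\,(-2Q)^{-k}}{2i\,(2k-1)!!}\prod_{m=1}^{k-1}\big((k-m)b-mb^{-1}\big)\;a_{-2k}.\tag{1}$$

Up to normalization, $P_\lambda$ is the vector $\beta^*_{I^+}\gamma^*_{I^-}\Phi_a$ of [NS]. As a check, (1) predicts that the coefficient of $L_{-4}$ in $P_{(1,1)}$ is $\frac23(b-b^{-1})u+O(1)$. The value in [BJMS, NS] is $\frac23(b-b^{-1})u+\frac{2c-32}9$.

**Theorem 2.** *Let $b$ be transcendental and $n\ge0$. Let $\mathcal L_n$ be the irreducible Virasoro module of central charge $c$ and highest weight $-nb(2Q+nb)/4$. There is a level-preserving isomorphism $A_n\cong\mathcal L_n$ under which each $b_{-j}$, $j$ odd, acts as a nonzero multiple of $\mathbf i_j$.*

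All results of [N1] therefore hold on the conformal side. For odd $n$, the module $\mathcal L_n$ is $\mathcal D$-free. For even $n$, including the vacuum module, it has Nakayashiki's fermionic free resolution.

To state the formula behind these theorems, fix a step $\kappa\in\mathbb C^\times$ and put
$$x=\frac u\kappa,\quad s_1=\frac b\kappa,\quad s_2=\frac1{b\kappa},\quad h=s_1+s_2,\quad q_j=e^{-2\pi is_j},\quad p=q_1q_2,\quad U=e^{2\pi ix}.$$
Write $R_x=R(\kappa x)$ and
$$C(x)=\lim_{M\to\infty}R_{x+M}R_{x+M-1}\cdots R_{x-M}.$$
Introduce rescaled modes
$$y_k=-\frac{\pi\kappa}k\,\frac{e^{-\pi ikh}\,\Gamma(kh)}{\Gamma(2kh)\Gamma(-ks_1)\Gamma(-ks_2)}\,a_{-k},\qquad\partial_k=\frac\partial{\partial y_k}.\tag{2}$$
With $m_k=(1-q_1^k)(1-q_2^k)$, set
$$\Lambda(w)=\exp\Big(-\sum_{k>0}\frac{y_kw^k}{k(1+p^k)}\Big)\exp\Big(\sum_{k>0}m_kw^{-k}\partial_k\Big),$$
$$T_x(w)=e^{\pi ix}\Lambda(w)+e^{-\pi ix}\Lambda^\sigma(w/p).$$
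The current $T_x$ is the free field realization of the deformed Virasoro algebra [SKAO], with $(q,t)=(q_1,q_2^{-1})$ and highest weight $2\cos\pi x$.

**Theorem 3.** *As an identity of meromorphic functions of $(b,\kappa,x)$,*
$$\sigma C(x)\,T_x(w)=T_{-x}(w)\,\sigma C(x).$$

This is a Virasoro analogue of the theorem of Tarasov and Varchenko on the monodromy of the rational $\mathfrak{gl}_2$ qKZ equation [TV]. The related differential equation is studied in [Z]. The proof uses the Maulik–Okounkov qKZ formalism [MO] and the Okounkov–Pandharipande connection formula [OP].

The reflection relations correspond to $\kappa=2Q$, which gives $p=-1$. This is the source of the fermions and of the root of unity in $A_n$. We make no claim about convergence of the lattice scaling limit.

## 2. Preliminaries

All limits are taken at a fixed level, so in finite dimension. "Generic" means outside a countable union of proper analytic subsets.

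### 2.1 Fock modules

We use the following standard facts [IK]. The natural map $\iota_u$ from the Verma module to $F_u$ is invertible unless $u=mb+nb^{-1}$ with integers $m,n\ge1$. Only finitely many such $u$ matter at each level. The module $F_{-u}$ is contragredient to $F_u$, and $S(u)=\iota_{-u}\iota_u^{-1}$. If $b^2\notin\mathbb Q$ and $u=-(mb+nb^{-1})$, then $\ker S(u)$ is the maximal submodule of the Verma module $F_u$. It is itself a Verma module, generated at level $mn$.

From the formula for $L_k(u)$,
$$L_{-\mu_1}\cdots L_{-\mu_r}1=\prod_j\tfrac i2(u-\mu_jQ)\cdot\big(a_{-\mu_1}\cdots a_{-\mu_r}+u^{-1}v_\mu+O(u^{-2})\big),\tag{3}$$
with $v_\mu$ independent of $Q$. Now $R(u)$ intertwines $L_k(u)$ with the same operator for $-Q$. Hence $R(u)=1+2QN/u+O(u^{-2})$. So $C(x)$ converges, as do
$$\Psi_-(x)=\lim_M R_{x-1}\cdots R_{x-M}M^{2hN},\qquad\Psi_+(x)=\lim_M R_x^{-1}\cdots R_{x+M}^{-1}M^{2hN}.$$
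These products are meromorphic in all parameters, with poles only where a factor has one. They satisfy
$$\Psi_\pm(x+1)=R_x\Psi_\pm(x),\qquad C=\Psi_+^{-1}\Psi_-,\qquad\sigma\Psi_+(x)=\Psi_-(1-x)\sigma,\tag{4}$$
$$\Psi_\pm(x)=(1+O(1/x))(\pm x)^{2hN}\qquad(x\to\infty,\ \pm\operatorname{Re}x\ge0).\tag{5}$$
The last identity in (4) follows from $S(-u)S(u)=1$. For (5), write $R_x=(1+1/x)^{2hN}(1+O(x^{-2}))$.

### 2.2 Integrals of motion

Let $J(z)=\sum a_kz^{-k-1}$, with $a_0=i(u-Q)$. We use the following theorem of Feigin and Frenkel [FF]. For generic $b$ and odd $j$, there is a field $h_{j+1}(z)$ of weight $j+1$ in the Virasoro vertex algebra such that:

- $h_{j+1}$ is $J^{j+1}$ plus terms of lower degree in $J$ and its derivatives;
- $h_{j+1}$ is even in $J$ up to a total derivative;
- the operators $\mathbf i_j=\operatorname{Res}h_{j+1}(z)\,dz$ commute.

These statements are algebraic over $\mathbb Q(i,b)$, so they hold for every transcendental $b$. They imply
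$$\sigma\,\mathbf i_j(u)=\mathbf i_j(2Q-u)\,\sigma,\qquad\mathbf i_j(u)=c_ju^ja_{-j}+O(u^{j-1}),\quad c_j\ne0.\tag{6}$$

### 2.3 Adding boxes

Let $v_\lambda$ be the Schur basis, or the Jack or Macdonald basis with generic parameters. Multiplication by the degree one generator sends $v_\lambda$ to $\sum_\square\pi_{\lambda,\square}v_{\lambda+\square}$, with all $\pi_{\lambda,\square}\neq0$. We say that an operator *adds a box with weight* $\varepsilon$ if it sends $v_\lambda$ to $\sum_\square\varepsilon(\square)\pi_{\lambda,\square}v_{\lambda+\square}$.

**Lemma 4.** *Let $D$ be diagonal, with distinct eigenvalues on the $v_{\lambda+\square}$ for each $\lambda$. Let $E,E'$ add a box with weights $\varepsilon,\varepsilon'$, where $\varepsilon$ never vanishes. If $B1=1$, $BD=DB$ and $BE=E'B$, then*
$$Bv_\lambda=\prod_{\square\in\lambda}\frac{\varepsilon'(\square)}{\varepsilon(\square)}\;v_\lambda.$$

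*Proof.* Use induction on $|\lambda|$. Apply $BE=E'B$ to $v_\lambda$ and separate the eigenspaces of $D$. ∎

Let $H_\lambda$ be the modified Macdonald polynomial with parameters $q_1,q_2$, written in power sums $\xi_k$. For a box $\square=(i,j)$ put $\chi_\square=q_1^{j-1}q_2^{i-1}$. Define
$$\eta(w)=\sum_k\eta_kw^k=\exp\Big(-\sum_{k>0}\frac{\xi_kw^k}k\Big)\exp\Big(\sum_{k>0}m_kw^{-k}\frac\partial{\partial\xi_k}\Big).$$
Then $\eta_0H_\lambda=(1-m_1\sum_{\square\in\lambda}\chi_\square)H_\lambda$ [GHT]. Since $[\eta_0,\xi_1]=m_1\eta_1$, the operator $\eta_1$ adds a box with weight $-\chi_\square$.

## 3. Proof of Theorem 3

By analytic continuation, we may assume that $h$ is nonzero and purely imaginary, and that the parameters are otherwise generic. We add an auxiliary boson and compute the vacuum block of a twisted version of $C(x)$. We then show that this block determines $C(x)$.

### Step 1. A compatible differential equation

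Take two commuting bosons $\alpha_k,\alpha'_k$, each with commutator $k\delta_{k+l,0}$, and with levels $N_1,N_2$. Put $a_k=\alpha_k-\alpha_k'$ and $\beta_k=\alpha_k+\alpha_k'$. Operators on $F$ act on the two-boson Fock space through the $a_k$, and they commute with the $\beta_k$.

Let $W(\alpha)=\frac16\sum\alpha_j\alpha_k\alpha_l$, summed over nonzero indices with $j+k+l=0$. Following [MO], define
$$\begin{aligned}\mathsf M_\pm(x,z)={}&\frac i\kappa\big(W(\alpha)+W(\alpha')\big)+xN_2\pm\frac h2\sum_{k>0}k(\alpha_{-k}\alpha'_k-\alpha'_{-k}\alpha_k)\\&+\frac h2\sum_{k>0}k\,\frac{1+z^k}{1-z^k}\,\beta_{-k}\beta_k .\end{aligned}$$
For the upper sign, the first line equals
$$\frac i{2\kappa}\sum_{k\ne0}\beta_{-k}L_k(u)+\frac i{4\kappa}W(\beta)+\frac x2(N_1+N_2).$$
The lower sign corresponds to $Q\mapsto-Q$ in $L_k(u)$. Hence $R_x\mathsf M_+=\mathsf M_-R_x$.

Comparing the coefficients of $\alpha_{-k}\alpha_k'$ and $\alpha'_{-k}\alpha_k$ gives $z^{N_2}\mathsf M_-=\mathsf M_+z^{N_2}$. Therefore $K_x=z^{N_2}R_x$ satisfies
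$$z\partial_zK_x=\mathsf M_+(x+1,z)K_x-K_x\mathsf M_+(x,z).\tag{7}$$

Let $\varpi$ be the projection onto $\ker N_2=\mathbb C[\alpha_{-1},\alpha_{-2},\dots]$. On this space $\varpi\mathsf M_\pm\varpi$ is
$$\mathsf M(z)=\frac i\kappa W(\alpha)+\frac h2\sum_{k>0}k\,\frac{1+z^k}{1-z^k}\,\alpha_{-k}\alpha_k.$$
This is the operator $\mathsf M$ of [OP], with $t_j=-s_j$, $q=-z$, and power sums $i\kappa\alpha_{-k}$. The eigenvectors of $\mathsf M(0)$ are Jack polynomials $J_\lambda$. The eigenvalues are $\sum_{\square\in\lambda}(c_\square+h/2)$, where $c_{(i,j)}=(j-1)s_1+(i-1)s_2$.

We use [OP, Theorem 4], which in our notation implies the following.

> Up to a scalar function of $z$, the solution of $z\partial_zY=\mathsf M(z)Y$ with leading coefficient $J_\lambda$ at $z=0$ is a vector $Y_\lambda(z)$ that continues along $[0,1]$ and is regular at $z=1$. Moreover, $Y_\lambda(1)$ is a nonzero multiple of $H_\lambda$ in the variables
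> $$\xi_k=-\frac{2\pi\kappa}k\,\frac{k^{-kh}}{\Gamma(-ks_1)\Gamma(-ks_2)}\,\alpha_{-k}.$$

### Step 2. The vacuum block of $R$

This block is known [MO]; we recompute it to fix conventions. At $z=0$ we have $\mathsf M_+\varpi=\mathsf M(0)\varpi=\varpi\mathsf M_-$. So $\varpi R_x\varpi$ commutes with $\mathsf M(0)$. Put
$$Z_\pm=[\mathsf M_\pm(x,0),\beta_{-1}]-(x+\tfrac h2)\beta_{-1},\qquad e=[\mathsf M(0),\alpha_{-1}]-(x+\tfrac h2)\alpha_{-1}.$$
Then $R_xZ_+=Z_-R_x$, $Z_+\varpi=(e+h\alpha_{-1})\varpi$ and $\varpi Z_-=e\varpi$. Since $e$ adds a box with weight $c_\square-x$, Lemma 4 gives
$$\varpi R_xJ_\lambda=\prod_{\square\in\lambda}\frac{x-c_\square}{x-c_\square-h}\,J_\lambda.\tag{8}$$

### Step 3. The twisted product

Fix the total level $n$, and use the inner product for which $\alpha_k^*=\alpha_{-k}$ and $\alpha_k'^*=\alpha'_{-k}$. Since $h$ is imaginary, $\|R_{x+m}\|\le1+O(m^{-2})$. So all products of consecutive $K_{x+m}$ are uniformly bounded for $|z|\le1$.

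For $m\neq0$, multiply $K_{x+m}$ by $e^{-hn/m}$. These phases cancel in symmetric products. Since $2\varpi N\varpi=n\varpi$, the blocks of the rescaled operator with respect to $\varpi$ and $1-\varpi$ are as follows:

- the vacuum block is $1+O(m^{-2})$;
- the off-diagonal blocks are $O(1/|m|)$;
- the remaining block has norm at most $|z|(1+O(m^{-2}))$.

Let $B_{j,m}$ be the product of the rescaled factors from $K_{x+j}$ down to $K_{x-m}$. Locally uniformly in $|z|<1$, induction gives $(1-\varpi)B_{j,m}=O(1/j)$ and $B_{j,m}(1-\varpi)=O(1/m)$. So the increments of $\varpi B_{j,m}\varpi$ in $j$ and $m$ are $O(j^{-2})$ and $O(m^{-2})$. Hence $B_{M,M}$ converges to a holomorphic operator $B(z)=\varpi B(z)\varpi$.

By (7),
$$z\partial_zB_{M,M}=\mathsf M_+(x+M+1,z)B_{M,M}-B_{M,M}\mathsf M_+(x-M,z).$$
Multiplying by $\varpi$ on both sides removes the terms containing $N_2$. In the limit we get $z\partial_zB=[\mathsf M(z),B]$.

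By (8), $B(0)$ is diagonal in the $J_\lambda$. No two eigenvalues of $\mathsf M(0)$ differ by a nonzero integer, so uniqueness of Frobenius solutions gives
$$B(z)Y_\lambda(z)=\prod_{\square\in\lambda}\frac{\sin\pi(x-c_\square)}{\sin\pi(x-c_\square-h)}\;Y_\lambda(z).\tag{9}$$
In particular $B(1^-)$ exists and is diagonal in the $H_\lambda$.

### Step 4. Removing the twist

The limits $M\to\infty$ and $z\to1$ do not commute. We compute the discrepancy.

Let $G_m$ be the algebra automorphism that fixes $\beta_{-k}$ and multiplies $a_{-k}$ by $(m+kh)/(m-kh)$. It is unitary, $G_m^*=G_{-m}$, and $R_{x+m}=G_m+O(m^{-2})$. Replace $R_{x+m}$ by $G_m$ for $|m|>r$. Uniformly in $0<z<1$, this gives
$$B(z)=V_r(z)^*\,R_{x+r}z^{N_2}\cdots z^{N_2}R_{x-r}\,V_r(z)+O(1/r),\tag{10}$$
where
$$V_r(z)=\lim_M M^{hn}\,z^{N_2}G_{-r-1}\cdots z^{N_2}G_{-M}\,\varpi .$$

Taken over all levels, $V_r(z)$ is an algebra homomorphism $\alpha_{-k}\mapsto \mathsf A_r\alpha_{-k}+\mathsf B_r\alpha'_{-k}$. With $w=kh$ and $\zeta=z^k$, the coefficients obey
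$$(r+w)\mathsf A_{r-1}=r\mathsf A_r+w\mathsf B_r,\qquad(r+w)\mathsf B_{r-1}=\zeta(w\mathsf A_r+r\mathsf B_r).$$
Comparing power series in $\zeta$ shows that a solution is
$$\begin{aligned}\mathsf A_r&=(1-\zeta)^w\,\frac{\Gamma(r+w+1)}{\Gamma(r+1)}\;{}_2F_1(w,r+w+1;r+1;\zeta),\\ \mathsf B_r&=w\zeta(1-\zeta)^w\,\frac{\Gamma(r+w+1)}{\Gamma(r+2)}\;{}_2F_1(w+1,r+w+1;r+2;\zeta).\end{aligned}$$
It satisfies $r^{-w}(\mathsf A_r,\mathsf B_r)\to(1,0)$. Each step of the recursion has norm at most $1$, so the limit $V_r(z)$ exists and is given by this solution.

Put $\gamma(w)=\Gamma(2w)/\Gamma(w)$. As $\zeta\to1$, Gauss's connection formula gives
$$\begin{aligned}\mathsf A_r\alpha_{-k}+\mathsf B_r\alpha'_{-k}={}&(1-\zeta)^{-w}\gamma(w)\,\beta_{-k}\\&+(1-\zeta)^w\gamma(-w)\frac{\Gamma(r+1+w)}{\Gamma(r+1-w)}\,a_{-k}+o(1).\end{aligned}$$
In (10), let $z\to1$ along a sequence with $(1-z)^h=1$, and then let $r\to\infty$. The ratios of gamma functions contribute the unitary operator $r^{2hN}$, which commutes with $R$ and cancels. We obtain
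$$B(1^-)=V^*C(x)V,\tag{11}$$
where $V$ is the algebra homomorphism
$$V:\alpha_{-k}\mapsto k^{-kh}\gamma(kh)\,\beta_{-k}+k^{kh}\gamma(-kh)\,a_{-k}.$$

Write $V\xi_k=\mathbf b_k+\mathbf a_k$, with $\mathbf b_k$ a multiple of $\beta_{-k}$ and $\mathbf a_k$ a multiple of $a_{-k}$. The identity $4\gamma(w)\gamma(-w)\cos\pi w=1$ has two consequences. First, $\mathbf a_k=y_k/(1+p^k)$. Second, $\rho=e^{-\pi ihN_1}V^*$ is the algebra homomorphism
$$\rho:\ \mathbf a_k,\ \mathbf b_k\longmapsto\frac{p^k}{1+p^k}\,\xi_k .$$
Thus (9) and (11) say
$$\rho\,C(x)\,V=\Theta,\qquad\text{where}\quad\Theta H_\lambda=\prod_{\square\in\lambda}\frac{p(1-U\chi_\square)}{1-pU\chi_\square}\,H_\lambda.\tag{12}$$

Equation (12) determines $C(x)$. To see this, compose it with the automorphism $\xi_k\mapsto(1+p^{-k})\xi_k$, which turns $\rho$ into $\mathbf a_k,\mathbf b_k\mapsto\xi_k$. At level $n$, the left side is then the matrix of $C(x)$ in monomials of the $\mathbf a_k$, plus integer combinations of its entries at lower levels. The same recursion proves:

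> **(∗)** In monomials of the $\mathbf a_k$, the matrix of $C(x)$ is rational in $q_1,q_2,U$. It is regular wherever $\Theta$ is.

### Step 5. The deformed reflection operator

Fix $b,u$ and let $\kappa\to\infty$. Then
$$e^{\pi ix}\Lambda(w)={:}\exp\Big(\frac\pi\kappa\Big(iu+\sum_{k\ne0}a_kw^{-k}\Big)+O(\kappa^{-2})\Big){:},$$
and therefore
$$T_{u/\kappa}(w)=2+\frac{4\pi^2}{\kappa^2}\Big(\sum_kL_k(u)w^{-k}-\frac{Q^2}4\Big)+O(\kappa^{-3}).\tag{13}$$
So for generic parameters, $T_x$ and $T_{-x}$ define irreducible modules over the deformed Virasoro algebra. They have the same highest weight. Hence there is a level-preserving $C'$ with $C'1=1$ and $\sigma C'T_x=T_{-x}\sigma C'$.

It remains to show that $C'$ satisfies (12). This is a form of the known relation between the toroidal $R$-matrix and Macdonald operators (cf. [GN]). Put
$$\Xi(w)=\exp\Big(-\sum_{k>0}\frac{\mathbf b_kw^k}k\Big)\exp\Big(\sum_{k>0}\frac{p^km_k}{1+p^k}w^{-k}\frac\partial{\partial\mathbf b_k}\Big),$$
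$$X(w)=\Xi(w)\big(U\Lambda(w)+\Lambda^\sigma(w/p)\big),\qquad X'(w)=\Xi(w)\big(U\Lambda(w/p)+\Lambda^\sigma(w)\big).$$
Then $C'X=X'C'$. Substituting the formulas for $V$ and $\rho$ gives
$$X(w)V=UV\eta(w)+\exp\Big(-\sum_{k>0}(\mathbf b_k-p^{-k}\mathbf a_k)\frac{w^k}k\Big)V,$$
$$\rho X'(w)=U\eta(w)\rho+\rho\,(1+O(w^{-1})).$$
The coefficients of $w^0$ show that $\rho C'V$ commutes with $\eta_0$. The coefficients $X_1,X_1'$ of $w^1$ satisfy
$$\big(X_1+(1+p^{-1})\mathbf b_1\big)V=V(U\eta_1+p^{-1}\xi_1),$$
$$\rho\big(X_1'+(1+p^{-1})\mathbf b_1\big)=(U\eta_1+\xi_1)\rho.$$
Apply Lemma 4 with $\varepsilon=p^{-1}-U\chi_\square$ and $\varepsilon'=1-U\chi_\square$. It gives $\rho C'V=\Theta$. Hence $C'=C(x)$. ∎

## 4. Proof of Theorem 1

From now on $b$ is transcendental. At $\kappa=2Q$ we have $h=\frac12$ and $p=-1$. The number $q:=q_1$ is not a root of unity, and the constants in (2) are finite and nonzero.

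Let $I\subset F$ be the ideal generated by the odd $y_k$, and let $\mathrm{pr}:F\to F/I=\mathbb C[y_2,y_4,\dots]$ be the projection. The reflection formula for $\Gamma$ shows that the variables (1) are
$$\mathsf p_k=\frac{y_{2k}}{2(q^k-q^{-k})}.$$

### 4.1 The connection matrix is diagonal modulo $I$

**Proposition 5.** *At $\kappa=2Q$, the operator $C(x)$ preserves $I$. With $\phi(j)=\dfrac{1+Uq^{-j}}{1-Uq^{-j}}$,*
$$C(x)\,\mathsf s_\lambda\equiv\frac{\prod_{j\in I^+}\phi(j)}{\prod_{j\in I^-}\phi(-j)}\;\mathsf s_\lambda\pmod I.$$

*Proof.* The current $T_x$ is singular at $p=-1$, so we take a limit. Fix a generic $x$, write $p=-e^\epsilon$, and let $\kappa\to2Q$.

The $H_\lambda$ remain a basis at $\epsilon=0$. Indeed, their norms are products of factors $q_1^a-q_2^{l+1}$ and $q_2^l-q_1^{a+1}$ with $a,l\ge0$, and these do not vanish. So by (∗), $C(x)$ is regular in the variables $\mathbf a_k$. Now $y_k=(1+p^k)\mathbf a_k$, where $1+p^k$ is $O(\epsilon)$ for odd $k$ and tends to $2$ for even $k$. Hence, for a fixed polynomial $v$ in the $y_k$,
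$$v\in I^d\quad\Longrightarrow\quad\mathrm{pr}\,C(x)v=O(\epsilon^d).\tag{14}$$
In particular, $C(x)$ induces an operator $\bar C$ on $F/I$ at $\epsilon=0$.

Let $f(z)=\exp\sum_{k>0}\frac{m_kz^k}{k(1+p^k)}$. The matrix elements of $f(w'/w)T_x(w)T_x(w')$ are rational functions. Set $w'=-w$ and subtract a constant independent of $x$. By Wick's theorem, the result is
$$\mathcal J_x(w)=U\Omega(w)+U^{-1}\Omega^\sigma(w/p)+\frac{(1+q_1)(1+q_2)}{2(1+p)}\big(Z(w)+Z(-w)-2\big),$$
where
$$\Omega(w)={:}\Lambda(w)\Lambda(-w){:},\qquad Z(w)={:}\Lambda(w)\Lambda^\sigma(-w/p){:}.$$
Theorem 3 gives $C(x)\mathcal J_x=\mathcal J^\sigma_{-x}C(x)$.

The operator $\Omega$ involves only even modes and is regular at $\epsilon=0$. For $Z$ we have
$$Z(w)=e^{O(w)}\Big(1-\frac\epsilon2\sum_{k\text{ even}}y_kw^k-\epsilon\sum_{k>0}km_kw^{-k}\partial_k+\cdots\Big).$$
Here the dots are of order $\epsilon^2$, and $O(w)=\sum_{k\text{ odd}}e^{-k\epsilon}y_kw^k/k$.

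The only term of $\mathcal J_x$ with a pole at $\epsilon=0$ is thus a multiple of $e^{O(w)}+e^{-O(w)}-2$. The pole is simple, and the coefficients of this series lie in $I^2$. Apply $\mathrm{pr}$ to the intertwining relation. On the right, $\mathrm{pr}$ kills the singular term. On the left, it tends to zero by (14). In the limit,
$$\bar C\,(U\Omega+U^{-1}\Omega^\sigma+\mathcal K)=(U\Omega+U^{-1}\Omega^\sigma-\mathcal K)\,\bar C,\tag{15}$$
where
$$\mathcal K(w)=\frac{q-q^{-1}}2\sum_{k>0\text{ even}}\big(y_kw^k+2km_kw^{-k}\partial_k\big).$$

At $\epsilon=0$, the operator $\Omega(w)$ is $\eta(w^2)$ with parameters $(q^{-2},q^2)$ and variables $\xi_k=y_{2k}/2$. For these parameters, $H_\lambda$ is proportional to the Schur function with power sums $\xi_k/(1-q^{-2k})=q^k\mathsf p_k$, hence to $\mathsf s_\lambda$. Also $\sigma\mathsf s_\lambda=(-1)^{|\lambda|}\mathsf s_{\lambda'}$.

For a box $(i,j)$ of content $d=j-i$, put $Y=Uq^{-2d}$. The coefficient of $w^0$ in (15) says that $\bar C$ commutes with a diagonal operator. Adding this box changes its eigenvalue by $(q-q^{-1})^2(Y+Y^{-1})$, and these numbers are distinct for distinct $d$. The coefficients of $w^2$ add a box with weights $-Y+Y^{-1}\pm(q-q^{-1})$. By Lemma 4, $\bar C$ is diagonal, and each box contributes the factor
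$$\frac{(Y+q)(Y-q^{-1})}{(Y-q)(Y+q^{-1})}=\frac{\phi(2d+1)}{\phi(2d-1)}.$$
The product telescopes along each diagonal hook. ∎

### 4.2 The ideal $I$ corresponds to the integrals of motion

Let $\kappa=2Q$. By (6), $R(u)\mathbf i_j(u)=\mathbf i_j(u+\kappa)R(u)$. So $\Psi_\pm^{-1}\mathbf i_j\Psi_\pm$ is $1$-periodic in $x$. By (5) and (6) it has a limit as $\operatorname{Re}x\to\pm\infty$, so it is constant:
$$\mathbf i_j(u)\Psi_\pm(x)=\pm c_j\kappa^j\,\Psi_\pm(x)\,a_{-j}.\tag{16}$$
Thus, for generic $x$, both $\Psi_\pm(x)$ induce isomorphisms $F/I\to\bar F_u$.

Consider the vectors $\mathbf i_{j_1}\cdots\mathbf i_{j_r}v$, with $v$ a monomial in the even modes. By (6), after rescaling they tend to the monomial basis of $F$ as $u\to\infty$. So the monomials in the even modes span $\bar F_u$, and by dimension they form a basis. In this basis the quotient map $v\mapsto[v]$ is rational in $u$ and equals $\mathrm{pr}+O(1/u)$.

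### 4.3 Construction of the basis

Let $|\lambda|=n$, and put
$$E_\lambda=\{js_2:j\in I^+\}\cup\{js_1:j\in I^-\},\qquad g_\lambda(x)=\frac{\prod_{e\in E_{\lambda'}}\Gamma(x+\frac12+e)}{\prod_{e\in E_\lambda}\Gamma(x+\frac12-e)}.$$
Since $s_1+s_2=\frac12$, Stirling's formula gives $g_\lambda(x)\sim x^n$ for $\operatorname{Re}x\ge0$. The reflection formula gives
$$\frac{g_{\lambda'}(-x)}{g_\lambda(x)}=\frac{\prod_{e\in E_{\lambda'}}\cos\pi(x+e)}{\prod_{e\in E_\lambda}\cos\pi(x-e)}=(-1)^n\frac{\prod_{j\in I^+}\phi(j)}{\prod_{j\in I^-}\phi(-j)}.$$
By Proposition 5 and $\Psi_-=\Psi_+C$, the following two expressions agree:
$$\hat P_\lambda(x):=\frac{[\Psi_+(x)\,\mathsf s_\lambda]}{g_\lambda(x)}=(-1)^n\,\frac{[\Psi_-(x)\,\mathsf s_\lambda]}{g_{\lambda'}(-x)}.\tag{17}$$

**Rationality.** The vector $\hat P_\lambda$ is meromorphic on $\mathbb C$. Apply (5) to the first expression in the right half-plane and to the second in the left half-plane. This gives $x^{-n}\hat P_\lambda(x)\to\mathsf s_\lambda$ as $|x|\to\infty$. So the $\hat P_\lambda$ are rational, form a basis, and have the stated asymptotics.

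**Properties 2 and 3.** By (4), $S(u)\Psi_+(x)=\Psi_-(-x)\sigma$ and $\sigma\Psi_+(x)=\Psi_-(1-x)\sigma$. Apply these to the first expression for $\hat P_\lambda$, and compare with the second expression for $\hat P_{\lambda'}$:
$$S(u)\hat P_\lambda(x)=\hat P_{\lambda'}(-x),\qquad\sigma\hat P_\lambda(x)=\frac{g_\lambda(x-1)}{g_\lambda(x)}\,\hat P_{\lambda'}(1-x).$$
The last ratio equals $\Pi_\lambda(u)/\Pi_{\lambda'}(2Q-u)$.

**Property 1.** The two expressions in (17) give two meromorphic lifts of $\hat P_\lambda$ to the Verma module:
$$\frac{\iota_{-u}^{-1}\sigma\Psi_+(x+1)\,\mathsf s_\lambda}{g_\lambda(x)}\qquad\text{and}\qquad(-1)^n\frac{\iota_u^{-1}\Psi_-(x)\,\mathsf s_\lambda}{g_{\lambda'}(-x)}.$$
All their poles have the form $u=rb+r'b^{-1}$ with $r,r'\in\mathbb Z$. At a pole of the first lift, either $r$ and $r'$ are both negative, or one is odd and negative and the other is even. For the second lift the same holds with "positive" in place of "negative". So the two lifts have no common pole.

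Consequently, every $\mathbb C[u]$-linear functional on the Verma module over $\mathbb C[u]$ that kills the images of the $\mathbf i_j$ takes a polynomial value on $\hat P_\lambda$. Since $\mathbb C[u]$ is a principal ideal domain, $\hat P_\lambda$ has a representative with polynomial PBW coefficients.

Let $\omega$ be the functional on the Verma module induced by the character $L_{-k}\mapsto\delta_{k,2}$, $k\geq1$. At level $2n$ it extracts the coefficient of $L_{-2}^n$.

We claim that $\omega$ kills the image of $\mathbf i_{2k-1}$. This operator is a locally finite sum of ordered monomials in at most $k$ Virasoro modes, with negative modes on the left and with index sum $1-2k$. A monomial survives $\omega$ only if all its negative modes are $L_{-2}$. Its index sum is then either $-2k$ or at least $2-2k$. This proves the claim.

So $\omega(\hat P_\lambda)$ is a polynomial in $u$. By (3), as $u\to\infty$ it tends to a nonzero multiple of the coefficient of $\mathsf p_1^n$ in $\mathsf s_\lambda$. It is therefore a nonzero constant, and by property 2 this constant is the same for $\lambda$ and $\lambda'$. The vectors $P_\lambda=\hat P_\lambda/\omega(\hat P_\lambda)$ satisfy 1–3.

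**Uniqueness.** Suppose $\tilde P_\lambda=\sum_\mu f_\mu(x)P_\mu$ is another such family. Properties 2 and 3 imply that $g_\lambda\tilde P_\lambda$ solves $v(x+1)=R_xv(x)$, as does each $g_\mu P_\mu$. So $f_\mu g_\lambda/g_\mu$ is periodic. It has power-law asymptotics at $+\infty$, so it is constant.

For $\mu\ne\lambda$, the function $g_\mu/g_\lambda$ has infinitely many zeros or poles. Since $f_\mu$ is rational, it must vanish. Property 1 then gives $f_\lambda=1$. ∎

In particular, a functional invariant under both reflections takes on $P_\lambda$ a value of the form (periodic function)$/g_\lambda(x)$. The matrix Riemann–Hilbert problem of [FFLZZ] thus reduces to scalar problems, solved by gamma functions, at every level.

## 5. Proof of Theorem 2

Put $\ell=n+1$ and
$$u_k=-\big((\ell+2k)b+(1+2k)b^{-1}\big)=u_0-2kQ,\qquad k\ge0.$$
By §2.1 and (6), $\mathcal L_n\cong\operatorname{Im}R(u_0)$ as $\mathcal D$-modules. With $x_0=u_0/\kappa$, consider
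$$\Phi_\kappa=\Psi_-(x_0+1),$$
the regularized product $R(u_0)R(u_0-\kappa)R(u_0-2\kappa)\cdots$. It is holomorphic in $\kappa$ near $2Q$.

By (16), $\Phi=\Phi_{2Q}$ is a map $F\to\mathcal L_n$ that turns each odd $y_j$ into a nonzero multiple of $\mathbf i_j$. We show that $\Phi$ is onto and factors through a copy of $A_n$.

### 5.1 Surjectivity

At a fixed level, the tail of the product is invertible. So it suffices to prove
$$\ker R(u_k)+\operatorname{Im}R(u_{k+1})=F\qquad(k\ge0).\tag{18}$$

Both subspaces are defined over $\mathbb Q(i,b)$. Treat $b$ as an indeterminate and take their limits in the Grassmannian at $b=i$. It is enough to show that the two limits span $F$.

The first subspace is stable under the $L_m(u_k)$, and the second under the $L_m(-u_{k+1})^\sigma$. At $b=i$ we have $Q=0$ and $u_k=-in$, so the two actions coincide. They give the unitary $c=1$ Fock module of highest weight $n^2/4$. This module is a direct sum $\bigoplus_{r\ge0}\mathcal U_r$ of pairwise non-isomorphic irreducible modules, and $\bigoplus_{r'\ge r}\mathcal U_{r'}$ has the character of a Verma module generated at level $r(r+n)$ [IK]. Its submodules are determined by their characters.

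By §2.1, $\ker R(u_k)$ is a Verma module generated at level $(2k+1)(2k+1+n)$. The two limits are therefore $\bigoplus_{r\ge2k+1}\mathcal U_r$ and $\bigoplus_{r\le2k+2}\mathcal U_r$. This proves (18).

### 5.2 Relations in the kernel

For general $\kappa$, consider the deformed screening current [SKAO]
$$\Sigma(w)=\sum_j\Sigma_jw^j=\exp\Big(-\sum_{k>0}\frac{y_kw^k}{k(1-q_1^k)}\Big)\exp\Big(\sum_{k>0}(1+p^k)\big(1-(q_1/p)^k\big)w^{-k}\partial_k\Big).$$
Put $\delta(t)=\sum_{k\in\mathbb Z}t^k$ and
$$\mathcal O(z)={:}\Lambda(z)\Sigma(z/q_2){:}={:}\Lambda^\sigma(z/p)\Sigma(z/p){:}.$$
Wick's theorem gives
$$\begin{aligned}\Lambda(z)\Sigma(w)-q_2^{-1}\Sigma(w)\Lambda(z)&=(1-q_2^{-1})\,\delta(q_2w/z)\,\mathcal O(z),\\ \Lambda^\sigma(z/p)\Sigma(w)-q_2\Sigma(w)\Lambda^\sigma(z/p)&=(1-q_2)\,\delta(pw/z)\,\mathcal O(z).\end{aligned}$$
Since $e^{2\pi ix_0}=q_1^\ell q_2$, the coefficients of $w^\ell$ give $T_{x_0}\Sigma_\ell=\Sigma_\ell T_{x_0+2s_2}$.

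Let $\kappa$ be generic. By Theorem 3, the image of $\sigma C(x_0)\Sigma_\ell$ is a graded $T_{-x_0}$-submodule lying in positive levels. If it were nonzero, it would contain a singular vector of positive level. But the dual Verma module $F_{-u_0}$ has no such vector, so by (13) neither does $T_{-x_0}$ for generic $\kappa$. Hence $C(x_0)\Sigma_\ell=0$.

Since $\Phi_\kappa=\Psi_+(x_0+1)C(x_0)$ for generic $\kappa$, continuity gives
$$\Phi_\kappa\Sigma_\ell=0\qquad\text{for all $\kappa$ near }2Q.\tag{19}$$

Now write $p=-e^\epsilon$. We have $\Sigma(w_1)\Sigma(w_2)=G(w_2/w_1)\,{:}\Sigma(w_1)\Sigma(w_2){:}$, where
$$G(z)=(1-z^2)\Big(1+\epsilon\sum_{k>0}\tau_kz^k+O(\epsilon^2)\Big),\qquad\tau_k=(-1)^{k-1}\frac{1+q^k}{1-q^k}\neq0.$$
The term $1-z^2$ contributes nothing to $\Sigma_\ell\Sigma_{\ell+2}$, because $w_1^{-\ell}w_2^{-\ell-2}(1-w_2^2/w_1^2)$ is antisymmetric. Therefore
$$\lim_{\epsilon\to0}\epsilon^{-1}\Sigma_\ell\Sigma_{\ell+2}=\Sigma^{(2)}_\tau:=\sum_{k>0}\tau_k\,\Sigma_{\ell+k}\Sigma_{\ell+2-k}\Big|_{\epsilon=0}.$$
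By (19), $\Phi$ factors through
$$\mathcal A(\tau)=F\big/\big(\Sigma_\ell F+\Sigma^{(2)}_\tau F\big),$$
where the operators are taken at $\epsilon=0$.

### 5.3 Identification with $A_n$

At $\epsilon=0$, a rescaling of each $y_k$ brings $\Sigma$ to a form independent of $q$:
$$\Sigma(w)=\exp\Big(-\sum_{k>0}\frac{y_kw^k}k\Big)\exp\Big(2\sum_{k\text{ even}}w^{-k}\partial_k\Big).$$

Apart from its zero modes, the Frenkel–Jing current $x^-(w)$ of [N1] is $\Sigma(w)$ at $q_1=0$, with $p$ the square of the quantum group parameter. Under this identification, $y_k$ is a nonzero multiple of $b_{-k}$. The computation in §5.2 therefore also computes $(x_0^-)^{(2)}$, and shows that $A_n=\mathcal A(\tau^0)$ with $\tau^0_k=(-1)^{k-1}$.

It remains to show that, up to isomorphism over $\mathcal D=\mathbb C[y_1,y_3,\dots]$, the module $\mathcal A(\tau)$ is independent of $\tau$ as long as all $\tau_k\neq0$. We use the change of fermions of [BBS, N1].

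Restore the zero modes. By the boson–fermion correspondence,
$$\Sigma(w)=\Big(\sum_{k\ge0}t_kw^k\Big)\sum_{j\equiv n\ (2)}\psi_jw^{-j},$$
where $t_k\in\mathcal D$, $t_0=1$, and the $\psi_j$ are anticommuting free fermions. Put $\theta_k=\sum_{j>k}t_{j-1-k}\psi_j$. Then $\Sigma_\ell=\theta_0$, and
$$\Sigma_\tau^{(2)}=\sum_{k>0}\tau_k\theta_{-k}\theta_k=\sum_{j\ge2}\tilde\psi_{2-j}\psi_j,$$
where
$$\tilde\psi_{2-j}=\sum_{k=1}^{j-1}\tau_kt_{j-1-k}\theta_{-k}\ \in\ \tau_{j-1}\psi_{2-j}+\sum_{r>2-j}\mathcal D\,\psi_r .$$

Put $\tilde\psi_j=\psi_j$ for $j\ge1$. The substitution $\psi\mapsto\tilde\psi$ is homogeneous and triangular, with nonzero constant diagonal. It is induced by a graded $\mathcal D$-linear automorphism of $\mathcal D\otimes(\text{fermionic Fock space})$: the diagonal part rescales basis vectors, and the unipotent part is the exponential of a locally nilpotent fermion bilinear.

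This automorphism commutes with $\theta_0$, which involves only the $\psi_j$ with $j\ge1$. So $\mathcal A(\tau)$ is isomorphic to the quotient by the images of $\theta_0$ and $\sum_{j\ge2}\psi_{2-j}\psi_j$. That quotient does not depend on $\tau$.

We have obtained a surjection $A_n\cong\mathcal A(\tau)\to\mathcal L_n$. By [N1, Corollary 1 and Theorem 2], the level character of $A_n$ is $(1-t^{n+1})/\prod_{k\ge1}(1-t^k)$. By §2.1, this is also the level character of $\mathcal L_n$. So the surjection is an isomorphism. ∎

## References

- [AB] S. Adler, H. Boos, *Fermionic basis in conformal field theory: the free fermion point*, arXiv:2601.12843.
- [B] H. Boos, *Fermionic basis in conformal field theory and thermodynamic Bethe ansatz for excited states*, SIGMA 7 (2011), 007.
- [BBS] O. Babelon, D. Bernard, F. Smirnov, *Null-vectors in integrable field theory*, hep-th/9606068.
- [BJMS] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, *Hidden Grassmann structure in the XXZ model IV: CFT limit*, Comm. Math. Phys. 299 (2010), 825–866.
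- [BS] H. Boos, F. Smirnov, *New results on integrable structure of conformal field theory*, arXiv:1610.09537.
- [FF] B. Feigin, E. Frenkel, *Integrals of motion and quantum groups*, hep-th/9310022.
- [FFLZZ] V. Fateev, D. Fradkin, S. Lukyanov, A. Zamolodchikov, Al. Zamolodchikov, *Expectation values of descendent fields in the sine-Gordon model*, Nucl. Phys. B 540 (1999).
- [FJKMMT] B. Feigin, M. Jimbo, M. Kashiwara, T. Miwa, E. Mukhin, Y. Takeyama, *A functional model for the tensor product of level 1 highest and level −1 lowest modules for the quantum affine algebra $U_q(\widehat{sl}_2)$*, European J. Combin. 25 (2004).
- [GHT] A. Garsia, M. Haiman, G. Tesler, *Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients*, Sém. Lothar. Combin. 42 (1999).
- [GN] A. Garbali, A. Neguț, *Computing the R-matrix of the quantum toroidal algebra*, arXiv:2112.09094.
- [IK] K. Iohara, Y. Koga, *Representation Theory of the Virasoro Algebra*, Springer, 2011.
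- [MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, arXiv:1211.1287.
- [N1] A. Nakayashiki, *The space of local fields as a module over the ring of local integrals of motion*, math/0403431.
- [N2] A. Nakayashiki, *On the space of KdV fields*, arXiv:0904.0501.
- [NS] S. Negro, F. Smirnov, *Reflection relations and fermionic basis*, arXiv:1304.1860.
- [OP] A. Okounkov, R. Pandharipande, *The quantum differential equation of the Hilbert scheme of points in the plane*, Transform. Groups 15 (2010); arXiv:0906.3587.
- [SKAO] J. Shiraishi, H. Kubo, H. Awata, S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, Lett. Math. Phys. 38 (1996).
- [TV] V. Tarasov, A. Varchenko, *Geometry of $q$-hypergeometric functions as a bridge between Yangians and quantum affine algebras*, q-alg/9604011.
- [Z] T. Zhu, *Instanton moduli space, stable envelopes and quantum difference equations*, arXiv:2408.15560.
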